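# Poincaré recurrence for meromorphic correspondences from one test function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Londhe's Poincaré recurrence theorem for meromorphic correspondences. It applies the invariance of the measure once, to the arctangent of the last time at which a point can reach a given compact set. It uses no descriptive set theory, no measure on a space of orbits, and no earlier recurrence theorem. A separate argument shows that the hypothesis on pluripolar sets can be dropped, and that the returns occur along a single orbit with positive lower density.

## 1. Introduction

Let $X$ be a connected compact complex manifold of dimension $k$, and let $F$ be a meromorphic correspondence on $X$ of topological degree $d$. Definitions are recalled in Section 2. The following is the main theorem of Londhe [L1, Theorem 1.3].

**Theorem A.** *Let $\mu$ be a Borel probability measure on $X$ that satisfies $F^*\mu=d\cdot\mu$ and puts no mass on pluripolar sets. Let $B\subseteq X$ be a Borel set. Then for $\mu$-almost every $x\in B$ there are infinitely many $n\ge 1$ with $F^n(x)\cap B\neq\emptyset$.*

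### Previous work

Londhe's proof follows the classical one and compares the measures of the sets $E_n=\bigcup_{j\ge n}(F^j)^\dagger(B)$, where $\dagger$ denotes preimage. It has three main ingredients.

1. Preimages of Borel sets need not be Borel. The proof therefore completes $\mu$ and invokes the Measurable Projection Theorem [L1, Lemma 5.1].
2. The inequality $\mu(A)\le\mu(F^\dagger(A))$ is proved by two successive approximations [L1, Lemmas 5.4 and 5.5].
3. The iterate $F^n$ can differ from the $n$-fold composition of $F$ as a relation. An analysis of exceptional subvarieties is used to show that $F^\dagger(E_n)$ is measurable and has the same measure as $E_{n+1}$ [L1, Section 6, Step 1].

I know of no other published proof of Theorem A. The recent paper [TS] quotes the result from [L1] and retains the hypothesis on polar sets.

There is also an older theory for closed relations on compact metric spaces. Aubin, Frankowska and Lasota [AFL] proved a recurrence theorem in that setting. Miller and Akin [MA] showed that invariant measures of a closed relation lift to shift-invariant measures on its path space, where the classical theorem applies. Blank [B] uses the Markov shift in a similar way. These results give other routes to Theorem A, once one checks their notion of invariance and compares the two notions of iterate. Each of these routes relies on an existing recurrence theorem.

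### What is new

The main contribution is the proof of Theorem A in Section 3, which needs none of ingredients 1–3 and no existing recurrence theorem.

- Passing to a compact subset of $B$ at the outset makes all the preimages compact.
- The comparison of the sets $E_n$ and the passage to the limit become one integral inequality.
- The iterates $F^n$ enter only in the last line, where their definition is enough.

The underlying principle is classical: a finite invariant measure cannot charge the set where a Lyapunov function strictly decreases. The superlevel sets of our Lyapunov function are the tail unions of the classical proof. Beyond the definitions and basic measure theory, we use only the fact that proper analytic subsets of $X$ are pluripolar [V, Lemma 2.8]. As in [L1], this fact serves only to show that they are $\mu$-null.

Section 4, which is not needed for Theorem A, proves a stronger statement. Call a sequence $(x_n)_{n\ge0}$ an *orbit* if $x_n\in F^{n-m}(x_m)$ for all $m<n$.

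**Theorem B.** *Let $\mu$ be any Borel probability measure on $X$ with $F^*\mu=d\cdot\mu$. Let $B$ be a Borel set and $0<\varepsilon<1$. Outside a Borel set of measure at most $\varepsilon$, every point $x_0\in B$ starts an orbit such that*
$$
\#\{0\le i<n: x_i\in B\}\ \ge\ \varepsilon n\qquad\text{for all } n\ge1 .
$$
*In particular, almost every point of $B$ starts an orbit that visits $B$ with positive lower density. Thus Theorem A holds without the hypothesis on pluripolar sets.*

## 2. Definitions

We use the definitions of [DS] and [L1, Section 2.1]. The correspondence $F$ is given by a chain $\Gamma=\sum m_i\Gamma_i$. The $m_i$ are positive integers, and the $\Gamma_i\subseteq X\times X$ are finitely many irreducible analytic sets of dimension $k$, each mapped onto $X$ by both projections $\pi_1,\pi_2$. The *graph* $|\Gamma|=\bigcup\Gamma_i$ is compact. Write $x\to y$ if $(x,y)\in|\Gamma|$, and put
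$$
F(A)=\pi_2\big(|\Gamma|\cap(A\times X)\big),\qquad F^\dagger(A)=\pi_1\big(|\Gamma|\cap(X\times A)\big).
$$

**Iterates.** The composition $F\circ G$ of two meromorphic correspondences is a meromorphic correspondence. By definition, its graph is the closure of
$$\{(x,z): x\notin A,\ z\in F(G(x))\}$$
for a suitable proper analytic set $A\subset X$. The iterates are $F^{n+1}=F\circ F^n=F^n\circ F$. In particular, $F(F^n(x))\subseteq F^{n+1}(x)$ for $x$ outside a proper analytic set $A_n$. Put $Z=\bigcup_{n\ge1}A_n$. Induction on $n\ge 1$ gives
$$
x_0\notin Z\ \text{ and }\ x_0\to x_1\to\dots\to x_n\quad\Longrightarrow\quad x_n\in F^n(x_0). \tag{1}
$$

**Pull-back.** Over the complement $\Omega$ of a proper analytic set, each $\pi_2|_{\Gamma_i}$ is a finite covering. A point $y\in\Omega$ therefore has $d$ preimages $g_1(y),\dots,g_d(y)$, counted with the multiplicities $m_i$. Locally they can be numbered so as to depend continuously on $y$. Put
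$$
P\varphi(y)=\frac1d\sum_{j=1}^d\varphi(g_j(y)).
$$
This function is Borel whenever $\varphi$ is. If $\mu(\Omega)=1$, then $F^*\mu$ is the Borel measure $E\mapsto d\int_\Omega P\mathbf 1_E\,d\mu$. (It is usually defined on continuous test functions, which determine a finite Borel measure on $X$.) So the equation $F^*\mu=d\cdot\mu$ says that
$$
\int\varphi\,d\mu=\int P\varphi\,d\mu\qquad\text{for all bounded Borel }\varphi. \tag{2}
$$

## 3. Proof of Theorem A

Proper analytic sets are pluripolar, so $\mu(Z)=0$, $\mu(\Omega)=1$, and (2) holds. By inner regularity, $B$ is a countable union of compact sets together with a null set. It therefore suffices to treat compact $B$.

Put $B_0=B$ and $B_{n+1}=F^\dagger(B_n)$. These sets are compact, so the function
$$
L(x)=\sup\{n\ge0: x\in B_n\}\in[-\infty,+\infty]
$$
is Borel, where $\sup\emptyset=-\infty$. If $x\to y$ and $y\in B_n$, then $x\in B_{n+1}$. Hence $L(x)\ge L(y)+1$ for every preimage $x$ of $y$. Apply (2) to $\varphi=\arctan L$, with $\arctan(\pm\infty)=\pm\pi/2$:
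$$
\int\arctan L\,d\mu=\int P(\arctan L)\,d\mu\ \ge\ \int\arctan(L+1)\,d\mu .
$$
But $\arctan t\le\arctan(t+1)$, with equality only for $t=\pm\infty$. So $L=\pm\infty$ almost everywhere.

On $B$ we have $L\ge0$. Hence almost every $x\in B$ lies in infinitely many $B_n$, and also lies outside $Z$. By (1), $F^n(x)$ meets $B$ for each of these $n\ge1$. $\qquad\blacksquare$

**Remark.** Backward recurrence [L1, Corollary 6.1] has the same proof. Reduce to a compact $B$ disjoint from $Z$, and put $B_{n+1}=F(B_n)$. Now $x\to y$ implies $L(x)\le L(y)-1$, so $\int\arctan L\,d\mu\le\int\arctan(L-1)\,d\mu$. Again $L=+\infty$ almost everywhere on $B$, and $B_n\subseteq F^n(B)$ by (1).

## 4. Proof of Theorem B

We use two classical theorems of Remmert [R].

- *Proper mapping theorem.* The image of an analytic set under a proper holomorphic map is analytic, and its dimension is no larger.
- *Open mapping theorem.* A holomorphic map with finite fibres from an analytic set of pure dimension $k$ to a $k$-dimensional complex manifold is open.

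Let $A\subset X$ be a proper analytic set. Since $\Gamma_i$ is irreducible and projects onto $X$, the set $\Gamma_i\cap(A\times X)$ has dimension less than $k$. So it is nowhere dense in $\Gamma_i$, and $F(A)$ is a proper analytic set. By symmetry, so is $F^\dagger(A)$. These observations also apply to every iterate of $F$.

### 4.1. Pull-back of a general measure

Let $U\supseteq\Omega$ be the open set of points $y$ for which $F^\dagger(y)$ is finite. For continuous $\varphi$, the function $P\varphi$ extends continuously from $\Omega$ to $U$. The pull-back of an arbitrary finite measure is defined by
$$\langle F^*\mu,\varphi\rangle=d\int_UP\varphi\,d\mu ;$$
see [L1, Section 2.1].

For $y\in U$, the functional $\varphi\mapsto P\varphi(y)$ is a probability measure $p_y$. It depends weakly continuously on $y$, so $y\mapsto\int\varphi\,dp_y$ is Borel for every bounded Borel $\varphi$. Since $\Omega$ is dense and $|\Gamma|$ is compact, $p_y$ is carried by $F^\dagger(y)$.

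If $F^*\mu=d\cdot\mu$, then $\mu=\int_Up_y\,d\mu(y)$, and comparing masses gives $\mu(U)=1$. Consequently, for bounded Borel $\varphi$ and $\psi$,
$$
\varphi(x)\le\psi(y)\ \text{ whenever } x\to y\in U\quad\Longrightarrow\quad\int\varphi\,d\mu\le\int\psi\,d\mu. \tag{3}
$$

### 4.2. Orbits

The graphs of the iterates are closed, so the orbits form a compact subset $\mathcal O$ of $X^{\mathbb N}$. Part (b) of the next lemma replaces the hypothesis on pluripolar sets.

**Lemma.**

(a) *Every point of $X$ starts an orbit.*

(b) *If $x\to y\in U$, then $F^n(y)\subseteq F^{n+1}(x)$ for all $n\ge1$. Hence placing $x$ in front of an orbit starting at $y$ gives an orbit.*

*Proof.* (a) The points from which some finite chain $x_0\to\dots\to x_m$, $m\ge0$, reaches $Z$ form a countable union of proper analytic sets. By Baire's theorem, the remaining points are dense. Each of them starts an infinite chain, because $\pi_1$ maps $|\Gamma|$ onto $X$. This chain avoids $Z$, so it is an orbit by (1). The set of starting points of orbits is thus dense. It is also compact, so it equals $X$.

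(b) Let $z\in F^n(y)$, and let $V$ and $W$ be open neighbourhoods of $x$ and $z$. By the open mapping theorem applied to $\pi_2:|\Gamma|\cap(X\times U)\to U$, the set $V'=F(V)\cap U$ is an open neighbourhood of $y$.

Since $F^{n+1}=F^n\circ F$, there is a proper analytic set $A$ such that $F^n(F(x'))\subseteq F^{n+1}(x')$ for all $x'\notin A$. The part of the graph of $F^n$ with first coordinate in $F(A)$ is nowhere dense in that graph. So there is $(y',z')\in V'\times W$ with $z'\in F^n(y')$ and $y'\notin F(A)$.

Choose $x'\in V$ with $x'\to y'$. Then $x'\notin A$, so $z'\in F^{n+1}(x')$. Thus every neighbourhood $V\times W$ of $(x,z)$ meets the closed graph of $F^{n+1}$, and therefore $z\in F^{n+1}(x)$. $\qquad\blacksquare$

### 4.3. The density estimate

We adapt Garsia's proof of the maximal ergodic theorem [G], inserting a minimum over orbits. Let $K\subseteq B$ be compact, and put $f=\varepsilon-\mathbf 1_K$. This function is lower semicontinuous. For $N\ge1$ define
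$$
u_N(x)=\min_{\substack{(x_i)\in\mathcal O\\ x_0=x}}\ \ \max_{0\le n\le N}\ \sum_{i=0}^{n-1}f(x_i),
$$
where the empty sum is $0$. The quantity being minimized is lower semicontinuous on the compact space $\mathcal O$. By this and part (a) of the Lemma, the minimum is attained. Each set $\{u_N\le t\}$ is the projection of a compact set, so $u_N$ is Borel. Moreover $0\le u_N\le N$, and the sets $D_N=\{u_N>0\}$ increase with $N$.

Suppose $x\to y\in U$. By part (b), we may place $x$ in front of a minimizing orbit for $y$. This gives $u_N(x)\le\max\{0,\ f(x)+u_N(y)\}$, and hence
$$
u_N(x)-\mathbf 1_{D_N}(x)f(x)\le u_N(y).
$$
Indeed, on $D_N$ the maximum must equal its second term, and off $D_N$ the left side is $0$. By (3), $\int_{D_N}f\,d\mu\ge0$. That is,
$$
\mu(K\cap D_N)\le\varepsilon\,\mu(D_N)\le\varepsilon .
$$
So the set $K'=K\setminus\bigcup_ND_N$ satisfies $\mu(K\setminus K')\le\varepsilon$.

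Fix $x\in K'$. For each $N$, the orbits starting at $x$ with $\sum_{i<n}f(x_i)\le0$ for all $n\le N$ form a nonempty compact set. These sets decrease with $N$, so they have a common element. That orbit satisfies $\#\{0\le i<n:x_i\in K\}\ge\varepsilon n$ for every $n$.

Now choose compact sets $K_j\subseteq B$ with $\mu(B\setminus K_j)\to0$. Every point of $\bigcup_jK_j'$ starts an orbit of the required kind, and $\mu\big(B\setminus\bigcup_jK_j'\big)\le\varepsilon$. Taking $\varepsilon=1/2,1/3,\dots$ gives the almost-everywhere statement. $\qquad\blacksquare$

Given the Lemma, this estimate could also be obtained from a stationary measure on path space, as in [MA], and the maximal ergodic theorem. The argument above avoids constructing that measure.

### 4.4. Semigroups

**Corollary.** *Let $f_1,\dots,f_r$ be surjective holomorphic self-maps of $X$, and let $F$ be given by $\sum_i\operatorname{graph}(f_i)$. Let $\mu$ be a Borel probability measure with $F^*\mu=d\cdot\mu$, and let $B$ be a Borel set. For $\mu$-almost every $x\in B$ there is a sequence $i_1,i_2,\dots$ such that $f_{i_n}\circ\dots\circ f_{i_1}(x)\in B$ for a set of $n$ of positive lower density.*

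*Proof.* Take the orbit given by Theorem B and choose $i_n$ with $x_n=f_{i_n}(x_{n-1})$. $\qquad\blacksquare$

This contains the semigroup recurrence theorems [L1, Theorems 1.6 and 6.3]. The arXiv version of [L1] deduces them from Theorem A by extracting, from an infinite family of returning words, a subsequence in which each word extends the previous one. Such a subsequence need not exist, as the words $f_2\circ f_1^{\,n}$, $n\ge1$, show. Theorem B supplies the single orbit that those statements require.

## References

[AFL] J.-P. Aubin, H. Frankowska and A. Lasota, *Poincaré's recurrence theorem for set-valued dynamical systems*, Ann. Polon. Math. 54 (1991), 85–91.

[B] M. Blank, *Recurrence for measurable semigroup actions*, arXiv:2008.05292.

[DS] T.-C. Dinh and N. Sibony, *Distribution des valeurs de transformations méromorphes et applications*, Comment. Math. Helv. 81 (2006), 221–258.

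[G] A. M. Garsia, *A simple proof of E. Hopf's maximal ergodic theorem*, J. Math. Mech. 14 (1965), 381–382.

[L1] M. Londhe, *Recurrence in the dynamics of meromorphic correspondences and holomorphic semigroups*, Indiana Univ. Math. J. 71 (2022), 1131–1154; arXiv:2105.01012. Numbering and comments refer to the arXiv version.

[MA] W. Miller and E. Akin, *Invariant measures for set-valued dynamical systems*, Trans. Amer. Math. Soc. 351 (1999), 1203–1225.

[R] R. Remmert, *Holomorphe und meromorphe Abbildungen komplexer Räume*, Math. Ann. 133 (1957), 328–370.

[TS] S. Trikkadeeri Mana and S. Sridharan, *On induced systems and ergodicity for holomorphic correspondences*, arXiv:2609.29439.

[V] D.-V. Vu, *Equilibrium measures of meromorphic self-maps on non-Kähler manifolds*, Trans. Amer. Math. Soc. 373 (2020); arXiv:1901.04775.
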